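\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\Eh}{\widehat{E}}
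\newcommand{\Selp}{\Sel_{p^\infty}(E/K_\infty)}

\begin{document}
\title[Anticyclotomic Iwasawa invariants from a finite layer]
{Anticyclotomic Iwasawa Invariants of Elliptic Curves via Duality at a Finite Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hatley, Kundu and Ray that, for an elliptic curve of rank zero and all but finitely many ordinary primes $p$, the anticyclotomic Selmer group is zero or has a positive Iwasawa invariant according as $p$ is non-anomalous or anomalous.
The proof needs neither an Euler characteristic formula for the Selmer group nor a theorem on its submodules of finite index.
We also recover their results for varying fields and varying curves, and examine their criterion in the indefinite case.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Maz72}, B.~Mazur began the study of Selmer groups of elliptic curves in $\Z_p$-extensions.
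He singled out the \emph{anomalous} primes, those $p$ for which the reduced curve has a rational point of order $p$, as a source of growth.
Over the cyclotomic $\Z_p$-extension of $\Q$, R.~Greenberg gave criteria for the Selmer group to be zero and to be infinite (see \cite[Propositions 3.8 and 5.1]{Gre99}), and D.~Kundu--A.~Ray \cite{KR21} studied how often its Iwasawa invariants vanish.

In \cite{HKR}, J.~Hatley, Kundu and Ray consider an elliptic curve $E_{/\Q}$ with good ordinary reduction at $p$ over the anticyclotomic $\Z_p$-extension $K_\infty$ of an imaginary quadratic field $K$.
They ask how the invariants $\mu$ and $\lambda$ of $\Selp$ behave when
\begin{enumerate}
\item the prime $p$ varies,
\item the field $K$ varies,
\item the curve $E$ varies.
\end{enumerate}
We take their main theorem to be the answer to the first question, \cite[Theorem 4.7]{HKR}.
It says that if $E(K)$ and $\Sh(E/K)$ are finite and $p$ avoids an explicit finite set, then $\Selp=0$ for non-anomalous $p$, while $\mu>0$ or $\lambda>0$ for anomalous $p$.
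We reprove it as Theorem \ref{thm:main}.
Their answers to the other two questions in rank zero, \cite[Theorems 7.4 and 8.19]{HKR}, are reproved as Theorems \ref{thm:K} and \ref{thm:E}, the latter with a smaller constant.

The proof in \cite{HKR} rests on three results about the Selmer group at the top of the tower.
These are Mazur's control theorem, a corrected form of the Euler characteristic formula of J.~van Order \cite{vO15}, and an anticyclotomic version of Greenberg's theorem that there are no proper submodules of finite index.
The shortest earlier argument known to us is Greenberg's alternative proof of \cite[Proposition 5.1]{Gre99}, written for the cyclotomic tower.
It uses a surjectivity theorem of J.~W.~S.~Cassels \cite{Cas64} over the base field to show that the Selmer group is non-zero.
It then passes from ``non-zero'' to ``infinite'' by the theorem on submodules of finite index.
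That theorem needs a separate proof, either from the cohomology of the whole tower \cite[Lemmas 4.5--4.7 and Proposition 4.8]{Gre99} or from the Cassels--Tate pairings along it, as in the work of Y.~Hachimori--K.~Matsuno \cite{HM00}.

Our observation is that this second step can be omitted if Cassels' argument is applied at a different layer.
If the Selmer group over $K_\infty$ is finite, then all of it is defined over some layer $K_n$.
An anomalous prime provides a non-zero local class at that layer which dies further up the tower.
Duality over $K_n$ lifts it to a global class, which is a Selmer class over $K_\infty$ but not over $K_n$.
This is a contradiction.

Since no orders are compared, we only need to know that certain local kernels are finite, and when they vanish.
In particular, we do not need the description of the Kummer image over the infinite local extension (see \cite{CG96} and \cite[\S2]{Gre99}) which is used to find their exact orders.
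The whole proof, including the part of the control theorem that it requires, consists of Lemmas \ref{lem:local} and \ref{lem:global} and a few further lines.
It quotes only the textbook facts listed in Section \ref{sec:background}.

The two lemmas are classical in substance.
The norm argument in Lemma \ref{lem:local} goes back to \cite[\S4]{Maz72}, and the count preceding it is a variant of one in \cite[\S2]{Gre99}.
Lemma \ref{lem:global} is the usual control sequence combined with Cassels' theorem.
J.~Brau \cite{Bra14} proved an analogue of it for one extension of degree $p$, when the $p$-Selmer group of the base is trivial.
What we add is the use of these lemmas at a layer where the Selmer group has stopped growing.

The paper \cite{HKR} also states a criterion for $\mu=\lambda=0$ in the \emph{indefinite case} (Theorem 10.7 there).
One implication follows from a theorem of A.~Matar--J.~Nekov\'a\v{r} \cite{MN19}, and we give a short proof of it that uses no main conjecture.
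The other implication is false, as Example \ref{ex:37} shows.
We do not revisit the results of \cite{HKR} on $\mu$ alone, which are applications of a theorem of R.~Pollack--T.~Weston.

\emph{Organization:}
Section \ref{sec:background} fixes notation and states the quoted facts.
The two lemmas are proved in Section \ref{sec:kernels}, and the main theorem in Section \ref{sec:p}.
We vary the field in Section \ref{sec:K} and the curve in Section \ref{sec:E}.
Section \ref{sec:indefinite} treats the indefinite case.

\section{Background and Preliminaries}
\label{sec:background}

\subsection{}
The prime $p$ is always odd.
Let $F_\infty/F$ be a $\Z_p$-extension of a number field in which every prime above $p$ ramifies.
The cyclotomic extension $\Q_\infty/\Q$ has this property.
So does the anticyclotomic extension $K_\infty/K$: some prime ramifies because the class number is finite, that prime lies above $p$, and its conjugate also ramifies because $K_\infty/\Q$ is Galois.
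Write $F_n$ for the layer of degree $p^n$, and put $\Gamma_n=\Gal(F_\infty/F_n)$, $\Gamma=\Gamma_0$ and $\Lambda=\Z_p[[\Gamma]]\simeq\Z_p[[T]]$.

Let $E_{/F}$ be an elliptic curve with good ordinary reduction at the primes above $p$.
Set
\[
S_n:=\Sel_{p^\infty}(E/F_n)=\ker\Big(H^1(F_n,E[p^\infty])\longrightarrow\bigoplus_w H^1(F_{n,w},E)\Big),
\]
where $w$ runs over all places of $F_n$, and set $S_\infty:=\Sel_{p^\infty}(E/F_\infty)=\varinjlim S_n$.
The group $\Sel_m(E/F_n)$ is defined in the same way with $E[m]$ in place of $E[p^\infty]$.
Let $X$ be the Pontryagin dual of $S_\infty$, and let $\mu$ and $\lambda$ be its Iwasawa invariants.

For a finite place $w\nmid p$, let $c_w$ be the Tamagawa number and $c_w^{(p)}$ its $p$-part.
For $w\mid p$ with residue field $k_w$, let $\alpha_w:=\#\Et(k_w)[p^\infty]$, where $\Et$ is the reduced curve.
We call $p$ \emph{$F$-anomalous} if $\alpha_v>1$ for some prime $v\mid p$ of $F$.

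\subsection{}
We use the following standard results.

\begin{fact}\label{fact:alg}
A pro-$p$ group acting on a non-zero discrete $p$-primary module fixes a non-zero element.
If $Y$ is a compact $\Lambda$-module and $Y/TY$ is finite, then $Y$ is finitely generated and torsion, and $Y$ is finite if its $\mu$- and $\lambda$-invariants vanish \textup{(see \cite[Chapter 13]{Was97})}.
\end{fact}

\begin{fact}[Tate, Lang]\label{fact:local}
Let $L$ be a finite extension of $\Q_\ell$ and $E_{/L}$ an elliptic curve.
\begin{enumerate}
\item If $\ell=p$ and $M$ is a finite Galois module of $p$-power order, then
\[
\#H^1(L,M)=(\#M)^{[L:\Q_p]}\cdot\#H^0(L,M)\cdot\#H^0(L,\Hom(M,\mu_{p^\infty})).
\]
\item The Tate pairing $\langle\ ,\ \rangle$ makes $H^1(L,E)$ the Pontryagin dual of $E(L)$.
For a finite extension $L'/L$, restriction is dual to the norm $E(L')\to E(L)$.
\item The order of $H^1(L^{\mathrm{ur}}/L,E(L^{\mathrm{ur}}))$ is the Tamagawa number of $E_{/L}$.
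\end{enumerate}
\end{fact}

\noindent See \cite[I.2.3, I.2.8, I.3.4 and I.3.8]{Mil06}, and \cite[\S4]{Maz72} for the norm.

\begin{fact}[Poitou--Tate duality, see {\cite[I.6.15]{Mil06}}]\label{fact:PT}
Let $m$ be a power of $p$.
An element $(\xi_w)$ of $\bigoplus_w H^1(F_{n,w},E)[m]$ comes from $H^1(F_n,E[m])$ if and only if $\sum_w\langle\xi_w,s_w\rangle=0$ for every $s\in\Sel_m(E/F_n)$.
Here $s_w\in E(F_{n,w})/m$ is the element whose Kummer class is the localization of $s$.
\end{fact}

\section{The local kernels}
\label{sec:kernels}

\subsection{}
Let $w$ be a place of a layer $F_n$.
Put $L=F_{n,w}$, $L_\infty=LF_\infty$ and $G=\Gal(L_\infty/L)$, so that $G$ is trivial or isomorphic to $\Z_p$.
The \emph{local kernel} at $w$ is the $p$-primary group
\[
W_w:=\ker\big(H^1(L,E)\to H^1(L_\infty,E)\big)=H^1(G,E(L_\infty)).
\]
It is zero if $w$ splits completely in $F_\infty$, as the archimedean places do.
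Otherwise $w$ is finitely decomposed.

\begin{lemma}\label{lem:local}
Let $w$ be finitely decomposed in $F_\infty$.
\begin{enumerate}
\item If $w\nmid p$, then $\#W_w=c_w^{(p)}$.
\item If $w\mid p$, then $\#W_w\leq\alpha_w^2$.
\item If $w\mid p$ and $\alpha_w>1$, then $W_w\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $L_\infty$ is the unramified $\Z_p$-extension of $L$, so $\Gal(L^{\mathrm{ur}}/L_\infty)$ has order prime to $p$.
Hence $W_w$ is the $p$-part of the group in Fact \ref{fact:local}(3).

(2) Let $\Eh\subset E(\overline{L})$ be the kernel of reduction, let $d=[L:\Q_p]$, and let $q$ be a power of $p$.
As the reduction is ordinary, $\Eh$ is $p$-divisible, $\Eh[q]$ is cyclic of order $q$, and the Weil pairing identifies $\Hom(\Eh[q],\mu_q)$ with $\Et[q]$.
Consider the Kummer sequence
\[
0\to\Eh(L)/q\to H^1(L,\Eh[q])\to H^1(L,\Eh)[q]\to0.
\]
The first term has order $q^d\cdot\#\Eh(L)[q]$, since $\Eh(L)$ is a finitely generated $\Z_p$-module of rank $d$.
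By Fact \ref{fact:local}(1), the last term therefore has order $\#\Et(k_w)[q]$.
Thus $\#H^1(L,\Eh)[p^\infty]=\alpha_w$.

The residue field $k_\infty$ of $L_\infty$ is finite, since the $\Z_p$-extension $L_\infty/L$ is ramified.
Reduction gives an exact sequence
\[
H^1(G,\Eh(L_\infty))\to W_w\to H^1(G,\Et(k_\infty)).
\]
The left term embeds in $H^1(L,\Eh)[p^\infty]$ by inflation.
The right term is the group of coinvariants of the finite module $\Et(k_\infty)[p^\infty]$, so it has the same order as the invariants, namely $\alpha_w$.

(3) Choose a finite ramified extension $L'/L$ inside $L_\infty$, with residue field $k'$.
Its ramification index $e$ is divisible by $p$.
Inertia acts trivially on $\Et(k')$, so the norm of a point $P\in E(L')$ reduces to $e\Tr_{k'/k_w}\widetilde{P}$, which lies in $p\Et(k_w)$.
But $E(L)$ maps onto $\Et(k_w)/p\neq0$.
Hence some non-trivial character of $E(L)$ kills all norms from $L'$.
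By Fact \ref{fact:local}(2), it is a non-zero element of $W_w$.
\end{proof}

\subsection{}
We now compare a finite layer with the top of the tower.

\begin{lemma}\label{lem:global}
Suppose that $E(F)[p]=0$.
For each $n\geq0$ there is an exact sequence
\[
0\to S_n\to S_\infty^{\Gamma_n}\to\bigoplus_w W_w,
\]
where $w$ runs over the places of $F_n$.
If $S_n$ is finite, then the last map is surjective.
\end{lemma}

\begin{proof}
We have $E(F_\infty)[p]=0$ by Fact \ref{fact:alg}.
So restriction identifies $H^1(F_n,E[p^\infty])$ with $H^1(F_\infty,E[p^\infty])^{\Gamma_n}$.
A class in this group lies in $S_\infty$ exactly when its image in each $H^1(F_{n,w},E)$ lies in $W_w$.
It lies in $S_n$ exactly when all these images are zero.
This gives the sequence.

Suppose that $S_n$ is finite, and let $\xi\in\bigoplus_w W_w$.
Choose a power $q$ of $p$ which kills both $\xi$ and $S_n$.
Since $E(F_n)[p]=0$, we have $\Sel_m(E/F_n)=S_n[m]$ for each power $m$ of $p$.
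Hence every $s\in\Sel_{q^2}(E/F_n)$ comes from $\Sel_q(E/F_n)$.
The inclusion $E[q]\subset E[q^2]$ sends the Kummer class of a point $P$ to that of $qP$, so every $s_w$ is a multiple of $q$, and $\langle\xi_w,s_w\rangle=0$.
By Fact \ref{fact:PT} with $m=q^2$, the element $\xi$ comes from a global class.
That class lies in $S_\infty^{\Gamma_n}$ by the first paragraph.
\end{proof}

\begin{corollary}\label{cor:zero}
Suppose that $E(F)[p]=0$.
Then $S_\infty=0$ if and only if $S_0=0$, the prime $p$ is not $F$-anomalous, and $p\nmid c_v$ for each finitely decomposed prime $v\nmid p$ of $F$.
\end{corollary}

\begin{proof}
By Fact \ref{fact:alg}, $S_\infty=0$ if and only if $S_\infty^\Gamma=0$.
By Lemma \ref{lem:global}, this holds if and only if $S_0$ and all the $W_v$ vanish.
Now apply Lemma \ref{lem:local}.
\end{proof}

\section{Results for varying primes}
\label{sec:p}

From now on $E$ is defined over $\Q$ and $K$ is an imaginary quadratic field.
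Unless we say otherwise, the tower $F_\infty/F$ is $K_\infty/K$.

\begin{theorem}[{\cite[Theorem 4.7]{HKR}}]\label{thm:main}
Suppose that $E(K)$ and $\Sh(E/K)$ are finite.
Let $\mathfrak{M}$ be the finite set of primes $p$ for which $E(K)[p]\neq0$, or $\Sh(E/K)[p]\neq0$, or $p\mid c_v$ for some prime $v\nmid p$ of $K$ that is finitely decomposed in $K_\infty$.
Let $p\notin\mathfrak{M}$ be an odd prime at which $E$ has good ordinary reduction.
\begin{enumerate}
\item If $p$ is $K$-anomalous, then $X$ is a torsion $\Lambda$-module with $\mu>0$ or $\lambda>0$.
\item Otherwise, $\Selp=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The hypotheses give $E(K)[p]=0$ and $S_0=0$, so (2) follows from Corollary \ref{cor:zero}.

For (1), Lemma \ref{lem:global} embeds $S_\infty^\Gamma$ in $\bigoplus_v W_v$, which is finite by Lemma \ref{lem:local}.
Its dual $X/TX$ is then finite, so $X$ is finitely generated and torsion.
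Suppose that $\mu=\lambda=0$.
Then $S_\infty$ is finite.
It is the increasing union of the groups $S_n$, so $S_\infty=S_n$ for some $n$.
For this $n$, the last map in Lemma \ref{lem:global} is both zero and surjective.
Hence $W_w=0$ for every place $w$ of $K_n$.
But if $w$ lies over a prime $v\mid p$ with $\alpha_v>1$, then $\alpha_w\geq\alpha_v>1$.
This contradicts Lemma \ref{lem:local}(3).
\end{proof}

\begin{remark}
In \cite{HKR}, the conditions defining $\mathfrak{M}$ are listed without a connective.
We have stated them in the sense in which the proof there uses them.
Their hypothesis that $E$ has no complex multiplication is not needed.
Our proof of (1) uses only that $E(K)[p]=0$ and that $S_0$ is finite.
\end{remark}

Put $a_p=p+1-\#\Et(\F_p)$.
For $v\mid p$, the order of $\Et(k_v)$ divides $\#\Et(\F_{p^2})=(p+1)^2-a_p^2$.
Therefore
\begin{equation}\label{eq:anom}
p\text{ is $K$-anomalous}\ \Longrightarrow\ a_p\equiv\pm1\pmod p.
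\end{equation}

\begin{corollary}[{cf.\ \cite[Corollary 4.8]{HKR}}]
Suppose in addition that $E$ has no complex multiplication.
The number of good ordinary primes $p\leq x$ with $\Selp\neq0$ is $O\big(x(\log\log x)^2/(\log x)^2\big)$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, \eqref{eq:anom} and the Hasse bound, all but finitely many such primes have $a_p=\pm1$.
For each integer $a$, the number of primes $p\leq x$ with $a_p=a$ satisfies the stated bound (see \cite{Mur97} and \cite{TZ18}).
\end{proof}

\section{Results for varying imaginary quadratic fields}
\label{sec:K}

\begin{lemma}\label{lem:sha}
Let $p\geq5$, and let $E$ have good ordinary reduction at the primes of $K$ above $p$.
Suppose that $E(K)$ is finite, that $p$ is not $K$-anomalous, and that $p\nmid c_\ell(E/\Q)$ for each prime $\ell\neq p$ which splits in $K$.
Then $\Selp=0$ if and only if $\Sh(E/K)[p]=0$.
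\end{lemma}

\begin{proof}
For $v\mid p$, the ramification index of $K_v/\Q_p$ is less than $p-1$, so $\Eh(K_v)[p]=0$ by \cite[IV.6.1]{Sil09}.
Since $\alpha_v=1$, it follows that $E(K)[p]=0$.
Next, let $v\nmid p$ lie over a prime which does not split in $K$.
Complex conjugation fixes $v$ and acts on $\Gamma$ by inversion.
So the Frobenius of $v$ in $\Gamma$ is its own inverse, and $v$ splits completely in $K_\infty$.
Thus each finitely decomposed $v\nmid p$ lies over a split prime $\ell$, and $c_v=c_\ell$ is prime to $p$.
As $S_0=\Sh(E/K)[p^\infty]$, the claim follows from Corollary \ref{cor:zero}.
\end{proof}

\begin{theorem}[{\cite[Theorem 7.4]{HKR}}]\label{thm:K}
Let $p\geq5$ be a good ordinary prime for $E$.
Suppose that $E(\Q)[p]=0$, that $a_p\not\equiv\pm1\pmod p$, and that $\Sel_{p^\infty}(E/\Q_\infty)=0$.
Then for every imaginary quadratic field $K$ with $\rank_\Z E(K)=0$,
\[
\Selp=0\iff\Sh(E/K)[p]=0.
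\]
\end{theorem}

\begin{proof}
Every prime is finitely decomposed in $\Q_\infty$.
So Corollary \ref{cor:zero}, applied to $\Q_\infty/\Q$, shows that $p\nmid c_\ell$ for all $\ell\neq p$.
Now use \eqref{eq:anom} and Lemma \ref{lem:sha}.
\end{proof}

\section{Results for varying curves}
\label{sec:E}

Fix $K$ and $p\geq5$.
Let $\cE$ be the set of elliptic curves $Y^2=U^3+AU+B$ with $A,B\in\Z$ such that no prime $\ell$ satisfies both $\ell^4\mid A$ and $\ell^6\mid B$.
For $\mathcal{S}\subset\cE$, let $\mathcal{S}(x)$ be the subset on which $\max(|A|^3,B^2)\leq x$, and put
\[
\overline{\delta}(\mathcal{S}):=\limsup_{x\to\infty}\frac{\#\mathcal{S}(x)}{\#\cE(x)}.
\]
As in \cite{HKR}, a curve satisfies $(\dagger)$ if neither at $2$ nor at $3$ does it have Kodaira type $\mathrm{I}_n$ with $n$ a positive multiple of $p$.
We use the following notation.
\begin{itemize}
\item $\mathcal{Z}_K^c$ is the set of curves satisfying $(\dagger)$, with good ordinary reduction at $p$, such that $\rank_\Z E(K)=0$ and $\Selp\neq0$.
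\item $\cE_{1,K}$ is the set of curves satisfying $(\dagger)$ such that $\Sh(E/K)[p]\neq0$.
\item $\mathfrak{s}_K$ is the set of primes $\ell\neq2,3,p$ that split in $K$.
\item $b(p)$ is the number of pairs $(a,b)\in\F_p^2$ for which $Y^2=U^3+aU+b$ is an elliptic curve with a point of order $p$ over the residue field of $K$ at a prime above $p$.
\end{itemize}

\begin{theorem}\label{thm:E}
We have
\[
\overline{\delta}(\mathcal{Z}_K^c)\leq\overline{\delta}(\cE_{1,K})+\frac{\zeta(10)}{2}\sum_{\ell\in\mathfrak{s}_K}\frac{1}{\ell^p}+\zeta(10)\frac{b(p)}{p^2}.
\]
\end{theorem}

\noindent Since $\zeta(10)<2$, this implies \cite[Theorem 8.19]{HKR}, which is the strict inequality with $1$ in place of $\zeta(10)/2$.

\begin{proof}
The box $|A|\leq x^{1/3}$, $|B|\leq x^{1/2}$ contains $\sim4x^{5/6}$ integer pairs, and $\#\cE(x)\sim4x^{5/6}/\zeta(10)$ by \cite[Lemma 4.3]{Bru92}.
So we may bound densities in the box and multiply by $\zeta(10)$.
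The equations in $\cE$ are minimal at all primes $\geq5$.
By Lemma \ref{lem:sha}, a curve in $\mathcal{Z}_K^c\setminus\cE_{1,K}$ falls under one of two cases.

\emph{Case 1:} $p$ is $K$-anomalous.
Then $(A,B)$ lies in one of $b(p)$ classes modulo $p$, and these have density $b(p)/p^2$.

\emph{Case 2:} $p\mid c_\ell$ for some split prime $\ell\neq p$.
As $p\geq5$, the reduction at $\ell$ is split multiplicative of type $\mathrm{I}_n$ with $p\mid n$, by \cite[VII.6.1]{Sil09}.
Hence $\ell\in\mathfrak{s}_K$ by $(\dagger)$, and
\[
\ell\nmid AB,\qquad \ell^p\mid 4A^3+27B^2.
\]
With $t\equiv-3B/(2A)$, this gives $(A,B)\equiv(-3t^2,2t^3)\pmod{\ell^p}$.
The reduced curve is $Y^2=(U-t)^2(U+2t)$, and it is split only if $3t$ is a square modulo $\ell$.
So $(A,B)$ lies in one of fewer than $\ell^p/2$ classes modulo $\ell^p$, and these have density less than $\ell^{-p}/2$.

We use this bound for $\ell\leq M$, where $M$ is fixed.
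For larger $\ell$, note that $\ell^p\leq|4A^3+27B^2|\leq31x$, and that each $A$ leaves at most two classes for $B$ modulo $\ell^p$.
The number of pairs arising from all $\ell>M$ is therefore
\[
\ll\sum_{M<\ell\leq(31x)^{1/5}}x^{1/3}\Big(\frac{x^{1/2}}{\ell^p}+1\Big)\ll\frac{x^{5/6}}{M^4}+x^{8/15}.
\]
Letting $x\to\infty$ and then $M\to\infty$ completes the proof.
\end{proof}

\begin{remark}
If $p$ ramifies in $K$, one may also admit into $\mathcal{Z}_K^c$ the curves that acquire good ordinary reduction only over $K$.
These have $(A,B)=(p^2A',p^3B')$, and they reduce to a fixed twist of the curve given by $(A',B')$ modulo $p$.
The density in Case 1 is then multiplied by $1+p^{-5}$.
Discarding the pairs with $2^4\mid A$ and $2^6\mid B$ multiplies it by $1-2^{-10}$.
The product of these factors is less than $1$, so the theorem still holds.
\end{remark}

\section{The indefinite case}
\label{sec:indefinite}

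Let $E$ have square-free conductor $N$, and let $K$ have unit group $\{\pm1\}$ and class number $h_K$.
Following \cite{HKR}, we call $(E,K,p)$ \emph{admissible} if
\begin{enumerate}
\item all primes dividing $Np$ split in $K$,
\item $p\nmid6N\varphi(N)h_K$ and $a_p\not\equiv0,\pm1\pmod p$,
\item the representation of $\Gal(\overline{\Q}/\Q)$ on $E[p]$ is surjective and is ramified at each $\ell\mid N$.
\end{enumerate}
Suppose also that $E(K)$ has rank one and $\Sh(E/K)[p^\infty]$ is finite.
Then \cite[Theorem 10.7]{HKR} asserts that $\mu=\lambda=0$ if and only if $\log_{\omega_E}(P)/p$ is a $p$-adic unit, where $P\in E(K)$ has infinite order.
This condition depends on $P$.
We take $P$ to be the Heegner point $y_K$, as in \cite[Proposition 10.6]{HKR}.

\subsection{Sufficiency}
Since $p\nmid\#\Et(\F_p)$, the logarithm maps $E(\Q_p)$ into $p\Z_p$.
So if $\log_{\omega_E}(y_K)/p$ is a unit, then $y_K\notin pE(K)$, and the next result applies.
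It is a special case of \cite[Theorem 6.9]{MN19}.
We follow the strategy of that paper, with Section \ref{sec:kernels} in place of Selmer complexes.

\begin{theorem}[Matar--Nekov\'a\v{r}]\label{thm:indef}
If $(E,K,p)$ is admissible and $y_K\notin pE(K)$, then $X\simeq\Lambda$.
In particular, $\mu=\lambda=0$.
\end{theorem}

\begin{proof}
Under these hypotheses, V.~A.~Kolyvagin's theorem states that $E(K)$ has rank one and $\Sh(E/K)[p^\infty]=0$ (see \cite[Propositions 2.1 and 2.3]{Gro91}).
Thus $S_0\simeq\Q_p/\Z_p$.
Surjectivity on $E[p]$ gives $E(K)[p]=0$.
Ramification of $E[p]$ at $\ell\mid N$ gives $p\nmid c_\ell$, by the theory of the Tate curve.
So all the $W_v$ vanish, by Lemma \ref{lem:local} and \eqref{eq:anom}.
Lemma \ref{lem:global} now gives $X/TX\simeq\Z_p$.
By Nakayama's lemma, $X\simeq\Lambda/I$ for some ideal $I$.

Let $t_j\in E(K)$ be the trace of the Heegner point of conductor $p^j$ from the ring class field $K[p^j]$.
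The norm relations \cite[\S3.1, Proposition 1]{PR87} give
\[
t_0=y_K,\qquad t_1=(a_p-2)t_0,\qquad t_2=a_pt_1-(p-1)t_0,\qquad t_{j+1}=a_pt_j-pt_{j-1}\quad(j\geq2).
\]
Hence $t_j\equiv a_p^{j-2}(a_p-1)^2y_K\not\equiv0$ modulo $pE(K)$ for $j\geq2$.
Each layer $K_n$ lies in $K[p^j]$ for large $j$, so there is a point $z\in E(K_n)$ whose trace to $K$ is not in $pE(K)$.
As $E(K_n)[p]=0$, this trace is not in $pE(K_n)$ either.

The trace element spans the unique minimal ideal of $\F_p[\Gal(K_n/K)]$.
So $z$ generates a free module over this ring inside $E(K_n)/p$, and $\rank_\Z E(K_n)\geq p^n$.
Put $\omega_n=(1+T)^{p^n}-1$.
The dual $\Lambda/(I,\omega_n)$ of $S_\infty^{\Gamma_n}$ then has $\Z_p$-rank at least $p^n$, while $\Lambda/(\omega_n)$ is free of rank $p^n$.
Therefore $I\subset\bigcap_n(\omega_n)=0$.
\end{proof}

\subsection{Failure of necessity}
The Heegner point may be divisible by $p$ locally without being so globally.
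The prime in the next example is one we recall from C.~Wuthrich's computations of fine Selmer groups (cf.\ \cite{Wut07}).
The verification does not depend on them.

\begin{example}\label{ex:37}
Let $E$ be the curve $y^2+y=x^3-x$, of conductor and discriminant $37$.
Take $K=\Q(\sqrt{-7})$ and $p=179$.
The group $E(\Q)$ is infinite cyclic, generated by $P=(0,0)$, and $y_K=\pm P$ (see \cite{Zag85} and \cite{Ste07}).
As $p$ is odd, $y_K\notin pE(K)$.

Let $\psi_n$ be the value at $P$ of the $n$-th division polynomial.
Then $\psi_1,\dots,\psi_4$ are $1,1,-1,1$, and
\[
\psi_{2n+1}=\psi_{n+2}\psi_n^3-\psi_{n-1}\psi_{n+1}^3,\qquad
\psi_{2n}=\psi_n(\psi_{n+2}\psi_{n-1}^2-\psi_{n-2}\psi_{n+1}^2).
\]
These formulas give $\psi_{27}=-126742987\equiv-68\pmod{179}$ and
\begin{align*}
(\psi_{18},\dots,\psi_{23})&=(-3689,\,-8209,\,-16264,\,83313,\,113689,\,-620297),\\
(\psi_{39},\dots,\psi_{42})&\equiv(4712,\,-9572,\,12308,\,16766)\pmod{179^2},\\
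\psi_{81}=\psi_{42}\psi_{40}^3-\psi_{39}\psi_{41}^3&\equiv16766\cdot3067+4712\cdot8086=2794\cdot179^2\equiv0\pmod{179^2}.
\end{align*}
So the reduction of $P$ has order $81$, and the Hasse bound forces $\#\Et(\F_p)=162$ and $a_p=18$.
Both $37$ and $179$ split in $K$, and $h_K=1$.
The representation on $E[p]$ is surjective by \cite[5.5.6]{Ser72}, and it is ramified at $37$ because the discriminant is $37$.
Thus the triple is admissible.
By Theorem \ref{thm:indef} and its proof, $E(K)$ has rank one, $\Sh(E/K)[p^\infty]=0$, and $\mu=\lambda=0$.

However, $x(81P)=-\psi_{80}\psi_{82}/\psi_{81}^2$ has $p$-adic valuation at most $-4$, since $\psi_{80}\psi_{82}$ is prime to $p$.
Hence $\log_{\omega_E}(P)\in p^2\Z_p$.
As $P$ generates $E(K)\otimes\Z_p$, there is no point $Q\in E(K)$ for which $\log_{\omega_E}(Q)/p$ is a unit.
The ``only if'' part of \cite[Theorem 10.7]{HKR} therefore fails for every choice of point.
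\end{example}

\end{document}
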